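# A one-step proof of the zero-free half-plane Re s > 0.8749

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F=\mathbb Q(\sqrt{-3})$. Let $\beta_*\le 1$ be the supremum of $1/2$ and the real parts of the zeros of all primitive finite-order Hecke $L$-functions over $F$.

**Previous results.** OpenAI [QRH] proved $\beta_*\le 11/12$ and used this to prove $\beta_*\le 7/8$. Liu [L] proved
$$\beta_*\le B_{\rm new}=0.8749570194\ldots,$$
and reports slightly weaker independent bounds of Mermet, Wei and Chakhkiev. Liu's bound is the best I know, and his proof is the only proof of it I know. I could not search the later literature.

His proof starts from the $7/8$ theorem and reopens the induction behind the fourth-moment estimate of [QRH] to extend its range. It then verifies a family of polynomial inequalities by computer certificates and iterates the resulting improvement infinitely often.

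**Theorem.** *We have $\beta_*\le B:=0.8749$. Consequently no finite-order Hecke $L$-function over $F$, and no Dirichlet $L$-function, vanishes in $\operatorname{Re}s>0.8749$.*

Since $B<B_{\rm new}$, this contains the main theorem of [L].

**What is new.** The method of [QRH] evaluates an average of cubic theta coefficients in two ways. Poisson summation turns the average into a sum over $u$ of integrals of $L(w,\chi^{(u)})/L(s,\eta\overline{\chi^{(u)}})$. The term $u=1$ detects the zeros of $L(s,\eta)$. In the other terms, both [QRH] and [L] bound the numerator pointwise. We make two changes.

1. We average the numerator by Hölder's inequality, on a line close to $\operatorname{Re}w=1/2$ (Proposition 6). This step lies outside the system of estimates for which [L] proves $B_{\rm new}$ optimal.
2. We make the zero-density exponent linear by Cauchy's inequality (Lemma 5).

The following steps then disappear:

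- the $11/12$ theorem, the $7/8$ theorem and the iteration, since we start from $\beta_*\le1$;
- the extension of the fourth moment;
- the subtracted terms in the average, and the joint conductor estimate [QRH, Proposition 16.1];
- the separate exponent comparisons for small norms, intermediate norms and the lowest zero class;
- all polynomial certificates, since the final check consists of the three numbers in (15).

**What is quoted.** Like Liu's, this proof is not from first principles. Besides textbook facts, it uses statements (A)–(D) of §2, all from [QRH] and all also used by Liu. None of them asserts a zero-free region. I take their formulation from the account of [QRH] in [L], but use no lemma proved in [L].

The average, the zero classes, the detector, the selection of large prime sums and the final Mellin argument follow ideas of [QRH]. Taking the amplifier longer than $Z^{1/6}$ follows [L]. The use of fourth moments with zero detection goes back to Ingham and Montgomery.

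## 2. The average and the quoted results

### Notation

Write $q_n=|n|^2$ for $n\in\mathcal O_F$. Fix a primitive finite-order Hecke character $\eta$. Let $\mathcal S$ be a finite set of primes containing those dividing $6$ or the conductor of $\eta$, and all primes of norm below a large absolute constant. All $L$-functions, including $\zeta_F$, have their Euler factors at $\mathcal S$ removed. This changes no zeros in $\operatorname{Re}s>0$.

The letters $c,d,n,v,p$ denote generators $\equiv1\pmod 3$ of ideals prime to $\mathcal S$, with $p$ prime. Let $\chi_n(m)=(m/n)_6$ be the sextic symbol, and put
$$\mathbf e(x)=\exp\bigl(2\pi i\operatorname{Tr}(x/\sqrt{-3})\bigr),\qquad
\mathfrak g_j(n,m)=q_n^{-1/2}\sum_{x\bmod n}\chi_n(x)^j\,\mathbf e(mx/n).$$

The letter $u$ denotes a nonzero sixth-power-free element prime to $\mathcal S$. The Hecke character $\chi^{(u)}:n\mapsto\chi_n(u)$ has conductor of norm $O(q_u)$. It is ramified at every $p\mid u$, and is principal only for $u=1$.

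Let $\mathcal R,G$ be the root-of-unity-valued functions of [QRH, Lemma 4.4]. They factor through a fixed ray class group $\mathcal T$ with modulus supported on $\mathcal S$. They satisfy $\chi_v(n)=\mathcal R(n,v)\chi_n(v)$, and $G(c)=\overline{\chi_c(4)}\mathfrak g_3(c,1)$ for squarefree $c$. Let $\mathcal P$ be the set of primes in the identity class of $\mathcal T$. Let $\Theta$ be the finite group generated by $\eta$ and the characters of $\mathcal T$.

Let $b_*$ generate the product of the primes in $\mathcal S$. Let $\xi$ be a primitive character modulo $b_*$ of order dividing six, with normalized Gauss sum $\tau_*$. Define the unimodular factors
$$\omega(v)=\frac{\chi_v(b_*)}{\tau_*\xi(v)},\qquad
\varphi_v(n)=\eta(n)\mathcal R(n,v)\,\overline{(n/|n|)\,\xi(n)\chi_n(b_*)G(n)}.$$

A *test function* is an element $V\in C_c^\infty(0,\infty)$. We write $\widehat V(s)=\int_0^\infty V(y)y^{s-1}dy$.

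### The average

Let $Z$ be large and let $K$ be a fixed even integer. Put $X=Z^{l_x}$, $Y=Z^{l_y}$, $N_*=q_{b_*}XY$, $\tau=\ell/K$ and $P=Z^\tau$, where
$$l_x=\frac{2816}{7500},\qquad l_y=\frac{3431}{7500},\qquad \ell=\frac{1253}{7500}.\tag{1}$$
Then $l_x+l_y+\ell=1$ and $B=11/12-\ell/4$. Also put
$$h=1-l_x+\ell=0.7916,\qquad c_0=l_x/3+\ell/6-5/6.$$

Fix nonnegative nonzero test functions $W,V_1,\dots,V_K$, with the $V_i$ supported in disjoint subintervals of $(1,2)$. For $D=p_1\cdots p_K$ with $p_i\in\mathcal P$ and $q_{p_i}/P\in\operatorname{supp}V_i$, put
$$\lambda(D)=\overline{\eta(D)}\prod_iV_i(q_{p_i}/P).$$
With $\Phi(y)=(2\sqrt\pi)^{-1}\exp(-(\log y)^2/4)$, define
$$\vartheta_{m,v}(D)=\sum_{\substack{c\text{ squarefree},\ n\\ D\mid cn^3}}
\frac{\mathfrak g_2(c,1)\,\varphi_v(cn^3)\,\chi_{cn^3}(m)}{q_c^{1/2}q_n}\,
\Phi\Bigl(\frac{q_{cn^3}}{Zq_D}\Bigr),$$
$$I(D)=\frac1{Y\sqrt{N_*}}\sum_v\sum_{m\ne0}\omega(v)\xi(m)\mathfrak g_1(v,-m)
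\Bigl(\frac{q_v}Y\Bigr)^{-1/2}W\Bigl(\frac{q_v}Y\Bigr)W\Bigl(\frac{q_mY}{q_vN_*}\Bigr)\vartheta_{m,v}(D).$$
Our average is
$$I=\sum_D\lambda(D)I(D).$$
The average in [QRH] and [L] is an alternating sum of $2^K$ expressions. We keep only the first.

### The quoted results

Here $\varepsilon>0$ is arbitrary. None of these statements is tied to the particular lengths (1).

**(A) Poisson identity** [QRH, §7, Lemma 7.1, and §16]. Let $\widetilde W(|y|^2)$ be the self-dual Fourier transform of $W(|x|^2)$ on $\mathbb C$ for the pairing $\mathbf e(xy)$. Let $\mathcal M$ be the Mellin transform of $\widetilde W$, and put $\mathcal K=e^{(s+z-1)^2}\widehat W(w)\mathcal M(z)$. On the lines $(\operatorname{Re}s,\operatorname{Re}w,\operatorname{Re}z)=(3,3,2)$,
$$I(D)=\frac1{(2\pi i)^3}\iiint X^{1/2-z}Y^{w-1}(Zq_D)^{s+z-1}\mathcal K
\sum_u\frac{\overline{\xi(u)}}{q_u^z}\prod_{p\mid D}E_p^*\prod_{p\nmid D}E_p\;dz\,dw\,ds.$$
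Here $E_p^*$ is the part of the local series $E_p$ with $p\mid cn^3$.

To give the local series explicitly, write $q=q_p$ and $j=v_p(u)$. Let each $*$ below denote a number of modulus one independent of $s,w,z$. Put
$$\mathsf V=q^{-6z},\quad \mathsf W=\chi_p(u)q^{-w},\quad
\mathsf D=\eta(p)\overline{\chi_p(u)}q^{-s},\quad \mathsf R=*q^{4-6s-6z}.$$
Then
$$E_p=\frac1{1-\mathsf V}+\frac{\mathsf W}{1-\mathsf W}+E_p^*,$$
$$E_p^*=\frac1{1-\mathsf R}\left[\frac{\mathsf R(1-q^{-1})-\eta(p)(q-1)q^{-s-w}\mathsf V^{\mathbf 1_{j\le1}}}{1-\mathsf V}+J_j\right],$$
where
$$J_0=-\mathsf D+\mathsf{WR},\qquad J_1=*q^{-s-w},\qquad J_2=*q^{3/2-3s},$$
$$J_3=*q^{2-3s-w}+*q^{2-4s},\qquad J_4=*q^{5/2-4s-w},\qquad J_5=*q^{3-6s}.$$

**(B) Additive mean square** [QRH, Proposition 15.2]. For $\mathfrak c\in\mathcal T$ and real $t$, put
$$A_{m,\mathfrak c}(t)=\frac1Y\sum_{v\in\mathfrak c}\omega(v)\mathfrak g_1(v,-m)(q_v/Y)^{-1/2+it}W(q_v/Y).$$
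If $Y_*:=Y^2/N_*\ge1$, then
$$\sum_{0<q_m\ll N_*}|A_{m,\mathfrak c}(t)|^2\ll(1+|t|)^{O(1)}Z^\varepsilon\,\frac{N_*}Y\Bigl(1+Y_*^{1/6}+\frac{Y_*^2}Y\Bigr).$$

**(C) Theta mean square** [QRH, Lemma 14.3, summed over its dyadic blocks as in the proof of Lemma 15.1]. The sum $\vartheta_{m,\mathfrak c}=\sum_D\lambda(D)\vartheta_{m,v}(D)$ depends on $v$ only through its class $\mathfrak c\in\mathcal T$. It satisfies
$$\sum_{0<q_m\ll N_*}|\vartheta_{m,\mathfrak c}|^2\ll Z^{\sup\mathcal E+\varepsilon},$$
where
$$\mathcal E=\tfrac12O+\max(H,k_1+k_2)-B_0+y-\mu_0-k_2-\tfrac23k_3-\tfrac12(T_0-k),$$
$$\mu_0=\min\bigl(k_1,y,\tfrac{k_1+y}3\bigr),\qquad k=k_1+3k_2+k_3,$$
$$T_0=2H+2A_0+2y-1-\ell-N_0-3B_0.$$
The supremum is over nonnegative reals $O,H,A_0,N_0,B_0,y,k_1,k_2,k_3$ with
$$H+O\le l_x+l_y,\quad 2A_0\le O,\quad N_0\le A_0,\quad y\le\ell,\quad k\le T_0.$$
Here $Z^O$ and $Z^H$ are the sizes of the powerful and squarefree parts of $m$, and $Z^{T_0}$ is the length of the dual theta sum. One further nonpositive term of $\mathcal E$ has been discarded. This notation is used only in Lemma 1.

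**(D) Moments** [QRH, Lemmas 17.1, 17.6, 18.1]. Let $Z^\varepsilon\le U\le Z$ and $1\le N\le Z^7$. Let $u$ run over the non-units with $U\le q_u<2U$. Fix $\nu\in\Theta$, write $\psi=\nu\overline{\chi^{(u)}}$, and put
$$M(\psi,N,V)=N^{-1/2}\sum_n\mu(n)\psi(n)V(q_n/N),\qquad
S(\psi,N,V)=N^{-1/2}\sum_n\psi(n)V(q_n/N),$$
$$Q(u,V)=P^{-1/2}\sum_{p\in\mathcal P}\overline{\chi_p(u)}V(q_p/P).$$
For $J\subset\{1,\dots,K\}$ of size $k$, let $Q_J=\prod_{i\in J}Q(u,V_i')$, where $V_i'$ is a test function supported in $\operatorname{supp}V_i$.

- **(D1)** If $NP^{2k}\le U$ and $N^2P^{8k}\le U^3$, then $\sum_u|M|^2|Q_J|^2\ll UZ^\varepsilon$.
- **(D2)** If $N\ge U$, then $\sum_u|M|^2\ll U^{1/6}N^{5/6}Z^\varepsilon$.
- **(D3)** Let $3/4\le\kappa\le1$ and $\beta_*\le(1+\kappa)/2$. Let $\tau\le\tau_0(\varepsilon)$, a positive threshold independent of $K$ and $\eta$. If $k=0$, or if $N^2P^{6\kappa k}\le U$, then $\sum_u|S|^4|Q_J|^2\ll UZ^\varepsilon$.

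The constants depend on the test functions only through their supports and finitely many derivatives. By homogeneity, the dependence on these derivatives is polynomial.

In (D1) we have applied Lemma 17.1 to the larger range $q_u\ll UZ^{\varepsilon/2}$, which supplies its strict inequalities. Statement (D3) is the complex conjugate of a case of Lemma 18.1. Its hypotheses hold because $\overline\nu\,\mathbf 1_{\mathcal P}$ is a combination of characters in $\Theta$, and $\psi$ is ramified outside $\mathcal S$.

## 3. Set-up and the direct bound

Suppose for a contradiction that $\Delta:=\beta_*-B>0$. Put $\kappa=\max(3/4,\,2\beta_*-1)$. This value is admissible in (D3), and
$$0\le\frac29-\frac1{6\kappa}=\frac{4\kappa-3}{18\kappa}\le\frac{16}{27}\Bigl(\beta_*-\frac78\Bigr)_+\le\Delta.\tag{2}$$

Choose $\varepsilon$ small in terms of $\Delta$. Then choose $K$ so that $\tau\le\min(\varepsilon,\tau_0(\varepsilon))$. **Neither choice depends on $\eta$.** We write $A\lessapprox A'$ for $A\ll Z^{C\varepsilon}A'$ with $C$ absolute. Constants implied by $\ll$ may depend on $\eta,\varepsilon,K$ and the test functions. A quantity is *negligible* if it is $O(Z^{-A})$ for every $A$.

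Fix a smooth $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $V_0(y)=\phi(y)-\phi(2y)$, so that
$$\phi(y/2^k)=\sum_{i=0}^kV_0(y/2^i)\qquad(y\ge1).$$

The functions $\widehat\phi$, $\widehat V_i$ and the three factors of $\mathcal K$ decay faster than any power in vertical strips, with $\operatorname{Re}z>0$ in the case of $\mathcal M$. Let $T=Z^{1/k(Z)}$, where $k(Z)\to\infty$ sufficiently slowly. Then $T\to\infty$, $T=Z^{o(1)}$, and the tails of these functions beyond height $T/2$ are negligible.

**Lemma 1.** $|I|\lessapprox Z^{c_0+B}$.

*Proof.* We first show that $\mathcal E\le1-\ell$ in (C), by the computation made in [QRH] for $\ell=1/6$ and in [L] for general $\ell$. Since $H+2A_0\le1-\ell$ and $y\le\ell$, we have $T_0\le H$. So the maximum in $\mathcal E$ equals $H$.

If $\mu_0=y$, then $\mathcal E\le O/2+H\le1-\ell$. Otherwise $\mu_0\ge k_1/2$, and therefore
$$\mu_0+k_2+\tfrac23k_3+\tfrac12(T_0-k)\ge T_0/4.$$
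In this case
$$\mathcal E\le\frac O2+H-B_0+y-\frac{T_0}4\le\frac{O+H}2+\frac{1+3\ell}4\le1-\ell,$$
because $\ell\le1/5$. Thus $\sum_m|\vartheta_{m,\mathfrak c}|^2\lessapprox N_*$.

Only $q_m\ll N_*$ occur in $I$. Mellin inversion of the second factor $W$ gives
$$|I|\ll N_*^{-1/2}\sum_{\mathfrak c}\int_{\mathbb R}|\widehat W(it)|\sum_{0<q_m\ll N_*}|A_{m,\mathfrak c}(t)\vartheta_{m,\mathfrak c}|\,dt.$$
Here $Y_*\asymp Y/X=Z^{0.082}$, so $1\le Y_*^2\le Y$. Cauchy's inequality and (B) give $|I|\lessapprox X^{1/2}(Y/X)^{1/12}=Z^{c_0+B}$. ∎

## 4. The Euler factors

Write $s_0,w_0,z_0$ for the real parts of $s,w,z$. We use two regions:
$$\Omega_1:\quad s_0\ge\tfrac12+\varepsilon,\quad w_0\ge\tfrac13,\quad s_0+w_0\ge1+\varepsilon,\quad z_0\ge\tfrac13;$$
$$\Omega_2:\quad s_0\ge\tfrac56,\quad w_0\ge\tfrac9{10},\quad z_0\ge\tfrac3{20}.$$
Put
$$H_p=E_p\frac{(1-\mathsf V)(1-\mathsf W)}{1-\mathsf D},\qquad
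\mathcal H_u=\prod_pH_p,\qquad g_p=\overline{\eta(p)}\,q^s\frac{E_p^*}{E_p}.$$

**Lemma 2.** *In $\Omega_1$, the product $\mathcal H_u$ is holomorphic and $O(q_u^\varepsilon)$. For large $q$ the function $g_p$ is holomorphic there and, with $w_1=\min(w_0,1/2)$,*
$$g_p=-\overline{\chi_p(u)}+O(q^{-w_1})\quad(p\nmid u),\qquad g_p\ll q^{1-w_1}\quad(p\mid u).$$
*If $u$ is a unit, then in $\Omega_2$ the product $\mathcal H_u$ is holomorphic, bounded and nonzero, and $g_p=-\overline{\chi_p(u)}+O(q^{-4/5})$ is holomorphic.*

*Proof.* In both regions $\mathsf V,\mathsf W,\mathsf D,\mathsf R$ have modulus at most $q^{-1/3}$. For $p\nmid u$, the formulas in (A) give
$$\mathsf F:=E_p^*+\mathsf D\ll q^{4-6s_0-6z_0}+q^{1-s_0-w_0-6z_0},$$
$$H_p-1=\frac{\mathsf D(\mathsf V+\mathsf W-\mathsf{VW})-\mathsf{VW}+(1-\mathsf V)(1-\mathsf W)\mathsf F}{1-\mathsf D}.$$
So $H_p-1$ is $O(q^{-1-\varepsilon})$ in $\Omega_1$ and $O(q^{-3/2})$ in $\Omega_2$, with absolute constants. In $\Omega_2$ no factor vanishes, since $\mathcal S$ contains all small primes. Also $E_p=1+O(|\mathsf V|+|\mathsf W|+|\mathsf D|+|\mathsf F|)$, whence
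$$g_p+\overline{\chi_p(u)}\ll q^{-s_0}+q^{-w_0}+q^{-6z_0}+q^{s_0}|\mathsf F|.$$
This is $O(q^{-w_1})$ in $\Omega_1$ and $O(q^{-4/5})$ in $\Omega_2$.

For $p\mid u$, every term of $E_p^*$ is $O(q^{1-s_0-w_1})=O(q^{-\varepsilon})$ in $\Omega_1$. Hence $E_p=1+O(q^{-\varepsilon})$, $H_p\ll1$ and $g_p\ll q^{1-w_1}$. The product of these $H_p$ is $O(q_u^\varepsilon)$ by the divisor bound. ∎

Summing (A) over $D$ gives $I=Z^{c_0}\sum_u\overline{\xi(u)}I_u$, where
$$I_u=\frac1{(2\pi i)^3}\iiint\frac{Z^{s+l_y(w-1)+h(z-1/6)}}{q_u^z}\,\mathcal K\,
\frac{\zeta_F(6z)L(w,\chi^{(u)})}{L(s,\eta\overline{\chi^{(u)}})}\,\mathcal H_u\prod_{i=1}^K\Pi_i\;dz\,dw\,ds,\tag{3}$$
$$\Pi_i=P^{-1}\sum_{p\in\mathcal P}V_i(q_p/P)(q_p/P)^{z-1}g_p.$$

## 5. The mean value of the numerator

In this section $u$ is a non-unit with $U\le q_u<2U$, where $U\le Z^{4/5}$ is a power of two. The letter $\psi$ denotes one of the characters $\nu\overline{\chi^{(u)}}$ with $\nu\in\Theta$. Each $L(s,\psi)$ is entire and, apart from the factors at $\mathcal S$, primitive of conductor norm $O(U)$.

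### Classes

Let $a_j$ be the largest of $1/2$ and the real parts of the zeros of these $L(s,\psi)$ with $|\operatorname{Im}s|\le3jT$. By the pigeonhole principle, some $1\le j\le\lceil1/\varepsilon\rceil$ has $a_{j+1}\le a_j+\varepsilon$. Fix such a $j$ for each $u$. Let $\delta\in[0,1]$ be the largest multiple of $2\varepsilon$ with
$$a:=(1+\delta)/2\le a_j.$$

There are no zeros with $\operatorname{Re}s>a+2\varepsilon$ and $|\operatorname{Im}s|\le(3j+3)T$. Apply the Borel–Carathéodory and three-circles theorems on discs centred on $\operatorname{Re}s=2$, as in Littlewood's argument [T, §14.2]. This gives, uniformly in $u$,
$$\log L(s,\psi)=o(\log Z)\qquad\bigl(\operatorname{Re}s\ge a+3\varepsilon,\ \ |\operatorname{Im}s|\le(3j+2)T\bigr).\tag{4}$$

Write $V^\alpha(y)=V(y)y^{-\alpha}$. Define
$$M_u(N)=\sup|M(\psi,N,V_0^\alpha)|,\quad S_u(N)=\sup|S(\psi,N,V_0^\alpha)|,\quad Q_{u,i}=\sup|Q(u,V_i^\alpha)|,$$
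with suprema over $\nu\in\Theta$, $0\le\operatorname{Re}\alpha\le2$ and $|\operatorname{Im}\alpha|\le(3j+1)T$.

These sums are Mellin integrals of $1/L$, of $L$, and of combinations of $\sum_p\psi(p)q_p^{-s}=\log L(s,\psi)+O(1)$. Truncate the integrals to $|\operatorname{Im}(s-\alpha)|\le T$ and move them to $\operatorname{Re}s=a+3\varepsilon$. By (4),
$$M_u(N),\,S_u(N)\lessapprox N^{\delta/2}\quad(1\le N\le Z^7),\qquad Q_{u,i}\ll P^{\delta/2+4\varepsilon}.\tag{5}$$

Let $\gamma_i$ be the point of $[0,\delta]$ nearest to $2\log Q_{u,i}/\log P$. Then
$$Q_{u,i}\ll P^{\gamma_i/2+4\varepsilon},\qquad\text{and}\qquad Q_{u,i}\ge P^{\gamma_i/2}\ \text{ if }\gamma_i>0.\tag{6}$$
Let $\gamma$ be the mean of the $\gamma_i$, rounded down to a multiple of $\varepsilon$.

A *class* $\mathcal C$ is the set of $u$ with given $U,\delta,\gamma$. There are $O(\log Z)$ classes, and always $0\le\gamma\le\delta\le1$. In Lemmas 3–5 we assume $U\ge Z^\varepsilon$, and all lengths lie in $[1,Z^7]$.

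**Lemma 3.** *For every class,*
$$\sum_{u\in\mathcal C}M_u(U^r)^2\lessapprox
\begin{cases}U^{1-\gamma(1-r)/2},&3/5\le r\le1,\\ U^{(1+5r)/6},&r\ge1,\end{cases}\tag{7}$$
$$\sum_{u\in\mathcal C}S_u(U^m)^4\lessapprox U^{1+\Delta/2-\frac29\gamma(1-2m)_+}\qquad(m\ge1/4).\tag{8}$$

*Proof.* The estimates (D) remain true for the suprema, at a cost $Z^{o(1)}$. Indeed, each sum is entire in $\alpha$, so the second or fourth power of its modulus is at most its mean over a unit disc. Bound each supremum in this way by an integral over $|\operatorname{Re}\alpha|\le3$, $|\operatorname{Im}\alpha|\le T^2$, sum over $\nu$, and apply (D) under the integrals. The cost is a fixed power of $T$.

Let $0\le y\le1/5$ and $k=\lfloor y\log U/\log P\rfloor$. Since $U^y\le Z^{4/25}<Z^\ell$, we have $k\le K$. For $u\in\mathcal C$, take the $k$ indices with largest $\gamma_i$ and discard those with $\gamma_i=0$. By (6), the product of $Q_{u,i}^2$ over the remaining indices is at least $P^{k\gamma}\ge U^{\gamma y}/P$. As $P\le Z^\varepsilon$,
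$$U^{\gamma y}\lessapprox\sum_{J:\ P^{|J|}\le U^y}\ \prod_{i\in J}Q_{u,i}^2.$$

Multiply by $M_u(U^r)^2$, take $y=(1-r)/2$, and sum using (D1). Its second condition holds because $2r+8y=4-2r\le3$. This proves the first case of (7). The second case is (D2).

For (8), multiply by $S_u(U^m)^4$, take $y=(1-2m)_+/(6\kappa)\le1/9$, and use (D3). By (2), we have $\gamma y\ge\frac29\gamma(1-2m)_+-\Delta/2$. ∎

### Counting a class

Let $L_1$ be the power of two in $[Z^6,2Z^6)$. For $1/2\le\operatorname{Re}\alpha\le1$ and $|\operatorname{Im}\alpha|\le T^2$,
$$\sum_n\psi(n)q_n^{-\alpha}\phi(q_n/L_1)=L(\alpha,\psi)+O(Z^{-2}).\tag{9}$$
To see this, write the sum as $\frac1{2\pi i}\int L(\alpha+s,\psi)\widehat\phi(s)L_1^s\,ds$, move to $\operatorname{Re}s=-1/2$, and use the convexity bound.

**Lemma 4.** *Let $\delta>0$, $1\le t\le3/2$ and $u\in\mathcal C$. There are powers of two $N_1\le16U^t$ and $N_2\le L_1$ with $N_1N_2\ge U^t$ such that*
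$$N_1^{\delta/2}\lessapprox M_u(N_1),\qquad N_2^{\delta/2}\lessapprox S_u(N_2).$$

*Proof.* Some $L(s,\psi)$ has a zero $\rho$ with $\operatorname{Re}\rho\ge a$ and $|\operatorname{Im}\rho|\le3jT$. Let $L_0$ be the power of two in $[4U^t,8U^t)$. Then
$$\sum_{d,n}\frac{\mu(d)\psi(dn)}{q_{dn}^{\rho}}\,
\phi\Bigl(\frac{q_d}{2L_0}\Bigr)\phi\Bigl(\frac{q_n}{L_1}\Bigr)
\Bigl(1-\phi\Bigl(\frac{q_{dn}}{L_0}\Bigr)\Bigr)=-1+o(1).$$
Indeed, the term $1$ in the last bracket contributes $O(L_0Z^{-2})$ by (9). On the support of the other term the first two cutoffs equal $1$, so that term contributes $-1$ by Möbius inversion.

Expand the first two cutoffs into blocks $V_0(q_d/N_1)V_0(q_n/N_2)$. Blocks with $4N_1N_2\le L_0$ vanish. In the others, separate $d$ from $n$ by Mellin inversion of $\phi(q_{dn}/L_0)$ on the line with real part $1/\log Z$, truncated at height $T$. Up to a negligible error, each block is
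$$\ll(\log Z)(N_1N_2)^{-\delta/2}M_u(N_1)S_u(N_2).$$
Hence some block has $(N_1N_2)^{\delta/2}\lessapprox M_u(N_1)S_u(N_2)$. The upper bounds (5) now give both lower bounds. ∎

**Lemma 5.** *We have $\#\mathcal C\lessapprox U^{\Delta/2+\min(1-2\delta/3,\ R)}$, where*
$$R=\frac{113}{108}-\frac{65}{72}\delta-\frac{89}{1296}\gamma.$$

*Proof.* The claim is trivial if $\delta=0$. Otherwise put
$$x_1=\delta-\gamma/2,\qquad x_2=2\delta-4\gamma/9,\qquad x_3=(5/6-\delta)_+.$$
Choose $\lambda_1,\lambda_2,\lambda_3\ge0$ with sum $1/2$ so that the three products $\lambda_ix_i$ have a common value $e$. If $x_3=0$, this means $\lambda_3=1/2$ and $e=0$. Since $2x_1\le x_2\le4x_1$, we have $\lambda_1\le2/5$ and $\lambda_2\le1/6$.

Apply Lemma 4 with $t=1+\lambda_3$. Split $\mathcal C$ according to the $O(\log^2Z)$ pairs $(N_1,N_2)=(U^r,U^m)$, and bound each part by comparing Lemmas 3 and 4.

If $m\ge1/2-\lambda_2$, then (8) bounds the size of the part with exponent
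$$\tfrac\Delta2+1-\tfrac29\gamma(1-2m)_+-2\delta m\ \le\ \tfrac\Delta2+1-\delta+x_2\lambda_2.$$
Otherwise $r\ge t-m\ge1-\lambda_1$, and also $r\le1+\lambda_3+o(1)$. Then (7) gives the exponent
$$1-\delta+x_1(1-r)\quad\text{if }r\le1,\qquad 1-\delta+(\tfrac56-\delta)(r-1)\quad\text{if }r\ge1.$$
Altogether, $\#\mathcal C\lessapprox U^{\Delta/2+1-\delta+e}$.

If $x_3>0$, then $\sum_i1/x_i=1/(2e)$. By Cauchy's inequality,
$$e\le\tfrac12\bigl(\theta_1^2x_1+\theta_2^2x_2+\theta_3^2x_3\bigr)\qquad\text{whenever }\theta_1+\theta_2+\theta_3=1.$$
The choices $\theta=(\frac23,\frac13,0)$ and $\theta=(\frac12,\frac16,\frac13)$ give
$$e\le\frac\delta3,\qquad e\le\frac5{108}+\frac7{72}\delta-\frac{89}{1296}\gamma.$$
Both right sides are nonnegative, so these bounds also hold when $x_3=0$. ∎

### The numerator

The next estimate is the main new step. Its line is chosen so that the factor $U^{-4\delta m/9}$ below offsets the growth of (8) in $m$.

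**Proposition 6.** *Let $\operatorname{Re}w=1/2-\delta/9$ and $|\operatorname{Im}w|\le T$. For every class,*
$$\sum_{u\in\mathcal C}|L(w,\chi^{(u)})|\lessapprox U^{\Delta/2+\Lambda},\qquad
\Lambda=\frac{149}{144}-\frac{19}{32}\delta-\frac{137}{1728}\gamma.\tag{10}$$
*Moreover $\Lambda\ge625/1728>1/3$.*

*Proof.* The last claim follows from $\gamma,\delta\le1$. If $U<Z^\varepsilon$, then (10) follows from the convexity bound. So let $U\ge Z^\varepsilon$.

The functional equation, followed by (9) with $\alpha=1-w$, gives
$$|L(w,\chi^{(u)})|\lessapprox U^{\delta/9}\,|L(1-w,\overline{\chi^{(u)}})|
\ll U^{\delta/9}\sum_{N=2^i\le L_1}N^{-\delta/9}S_u(N).\tag{11}$$
The error in (9) is absorbed because $S_u(1)=1$. We claim that for each $N=U^m$,
$$U^{-4\delta m/9}\sum_{u\in\mathcal C}S_u(U^m)^4\lessapprox U^{1+\Delta/2-(\delta+\gamma)/9}.\tag{12}$$

For $m\ge1/4$, use (8). The saving $\frac49\delta m+\frac29\gamma(1-2m)_+$ is nondecreasing in $m$, since $\gamma\le\delta$. At $m=1/4$ it equals $(\delta+\gamma)/9$.

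For $m\le1/4$, use (5) and the first bound of Lemma 5. The saving is
$$\tfrac23\delta-2\delta m+\tfrac49\delta m\ge\tfrac5{18}\delta\ge(\delta+\gamma)/9.$$

This proves (12). With (11) it gives
$$\sum_{u\in\mathcal C}|L(w,\chi^{(u)})|^4\lessapprox U^{1+\Delta/2+\delta/3-\gamma/9}.$$
Hölder's inequality and the second bound of Lemma 5 now give (10), because $\Lambda=\frac34R+\frac14(1+\delta/3-\gamma/9)$. ∎

## 6. The non-unit terms

**Proposition 7.** $\displaystyle\sum_{u\text{ non-unit}}|I_u|\lessapprox Z^{B+\Delta/2}$.

*Proof.* For the dyadic ranges with $U>Z^{h+\varepsilon}$, move $z$ far to the right in (3). By Lemma 2, the factor $(Z^h/q_u)^z$ makes their total negligible.

The remaining $u$ lie in classes with $U\le Z^{h+\varepsilon}\le Z^{4/5}$. Fix a class. Keeping $s_0=3$, move to $z_0=1/3$ and $w_0=1/2-\delta/9$. Truncate all three integrals at height $T$, and then move to $s_0=a+3\varepsilon$. These moves stay in $\Omega_1$ and, by (4), cross no pole. The tails and horizontal segments are negligible.

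On the new lines, $\zeta_F(6z)$, $\mathcal H_u$ and the reciprocal $L$-function are all $\lessapprox1$. Only $O(1)$ primes of norm at least $P$ divide $u$. Hence Lemma 2 and (6) give
$$\Pi_i\ll P^{-1/2}\bigl(Q_{u,i}+P^{\delta/9}\bigr)\ll P^{-1/2+\delta/9+7\gamma_i/18+4\varepsilon},$$
where we used $\gamma_i/2\le\delta/9+7\gamma_i/18$. Since $P^K=Z^\ell$,
$$\prod_i|\Pi_i|\lessapprox Z^{\ell(-1/2+\delta/9+7\gamma/18)}.\tag{13}$$
By Proposition 6, and because $\Lambda>1/3$,
$$\sum_{u\in\mathcal C}q_u^{-1/3}|L(w,\chi^{(u)})|\lessapprox Z^{\Delta/2+h(\Lambda-1/3)}.\tag{14}$$

The kernel $\mathcal K$ is integrable. So (3), (13) and (14) bound the contribution of the class by $\lessapprox Z^{\Delta/2+E}$, where
$$E=\frac{1+\delta}2-l_y\Bigl(\frac12+\frac\delta9\Bigr)+\ell\Bigl(-\frac12+\frac\delta9+\frac{7\gamma}{18}\Bigr)+h\Bigl(\Lambda-\frac16\Bigr)
=e_0+e_1\delta+e_2\gamma.$$
By (1), the coefficients are
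$$\begin{aligned}
e_0&=\frac{l_x}2+\frac{125}{144}h&&=\phantom{-}0.874886\ldots,\\
e_1&=\frac12-\frac{l_y-\ell}9-\frac{19}{32}h&&=-0.002279\ldots,\\
e_2&=\frac7{18}\ell-\frac{137}{1728}h&&=\phantom{-}0.002210\ldots.
\end{aligned}\tag{15}$$
Since $0\le\gamma\le\delta$, we get $E\le e_0<B$. Summing over the $O(\log Z)$ classes completes the proof. ∎

## 7. Proof of the theorem

It remains to treat the six units, for which we work in $\Omega_2$. For $s_0\ge\beta_*+\tau/4$, the reciprocal $L$-function in (3) is holomorphic. It has polynomial growth there, by the argument used for (4).

Move to
$$(s_0,w_0,z_0)=(\beta_*+\tau/4,\ 9/10,\ 1/6+\varepsilon).$$
The only pole crossed is $w=1$, for $u=1$. Since $\Pi_i\ll1$, the shifted integrals are $O(Z^{\beta_*+2\varepsilon-l_y/10})$. In the residue at $w=1$, move $z$ to $z_0=3/20$, crossing the pole at $z=1/6$. The shifted integral is $O(Z^{\beta_*+\varepsilon-h/60})$.

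At the double residue, Lemma 2 gives $\Pi_i=-\pi_i+O(P^{-4/5})$, where
$$\pi_i=P^{-1}\sum_{p\in\mathcal P}V_i(q_p/P)(q_p/P)^{-5/6}\asymp\frac1{\log Z}$$
by the prime ideal theorem for ray classes. Replacing $\prod_i\Pi_i$ by $\prod_i\pi_i$ therefore costs $O(Z^{\beta_*+\tau/4-4\tau/5})$.

Put $\mathcal H(s)=\mathcal H_1(s,1,1/6)$ and
$$f(Z)=\frac1{2\pi i}\int_{(2)}Z^se^{(s-5/6)^2}\frac{\mathcal H(s)}{L(s,\eta)}\,ds.$$
Moving the main term back to $\operatorname{Re}s=2$, we have shown that
$$\sum_{u\text{ unit}}\overline{\xi(u)}I_u=c_1\pi_1\cdots\pi_K\,f(Z)+O(Z^{\beta_*-\tau/2}),\tag{16}$$
where $c_1=\frac16\widehat W(1)\mathcal M(1/6)(\operatorname{Res}_{s=1}\zeta_F)^2$. This constant is positive. Indeed, $W\ge0$, and the Fourier transform of $|y|^{-5/3}$ on $\mathbb C$ is a positive multiple of $|x|^{-1/3}$, so $\mathcal M(1/6)>0$.

By Lemma 1 and Proposition 7, the left side of (16) is $\lessapprox Z^{B+\Delta/2}=Z^{\beta_*-\Delta/2}$. Since $\tau\le\varepsilon$ and $\varepsilon$ is small in terms of $\Delta$, it follows that
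$$f(Z)\ll Z^{\beta_*-\tau/3}\qquad(Z\to\infty).$$
For $0<Z\le1$, moving the contour to the right gives $f(Z)\ll_AZ^A$ for every $A>0$. Hence
$$\mathcal F(s)=\int_0^\infty f(Z)Z^{-s-1}\,dZ$$
is holomorphic in $\operatorname{Re}s>\beta_*-\tau/3$. By Mellin inversion on $\operatorname{Re}s=2$ and analytic continuation,
$$\mathcal F(s)L(s,\eta)=e^{(s-5/6)^2}\mathcal H(s)$$
throughout this half-plane. The right side has no zeros there, by Lemma 2. So $L(s,\eta)\ne0$ for $\operatorname{Re}s>\beta_*-\tau/3$.

The number $\tau>0$ does not depend on $\eta$, so this contradicts the definition of $\beta_*$. Therefore $\beta_*\le0.8749$.

An imprimitive Hecke $L$-function differs from a primitive one by finitely many Euler factors, which do not vanish in $\operatorname{Re}s>0$. For a Dirichlet character $\chi$ we have, up to such factors,
$$L_F(s,\chi\circ N)=L(s,\chi)\,L(s,\chi\chi_{-3}).$$
Both factors on the right are holomorphic for $s\ne1$, so neither vanishes at any $s\neq1$ with $\operatorname{Re}s>0.8749$. Neither vanishes at $s=1$, by Dirichlet's theorem. ∎

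## References

[L] B. Liu, *Improved zero-free half-planes for the quasi-Riemann hypothesis*, arXiv preprint, October 2026.

[QRH] OpenAI, preprint proving the quasi-Riemann hypothesis with boundary $7/8$, 30 September 2026. Statements and numbering as recorded in [L].

[T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
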